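\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Elliptic matroids of arbitrary rank]{Elliptic matroids of arbitrary rank and modular curves over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
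Let $G=\Z/N\times\Z/m$ with $m\mid N$ and $N\ge7$. For $3\le r\le |G|-3$ and $s\in G$, consider the rank-$r$ matroid on $G$ whose non-bases are the $r$-subsets with sum $s$. We prove that its realization scheme is isomorphic over $\Z$ to the moduli scheme of Weierstrass curves with an embedding of $G$ in the smooth locus. For $m=1$, $r=3$, $s=0$ and $N\ge10$, this was proved by Borisov and Roulleau over $\mathbb C$ and by Baker over $\Z[1/N]$. The bounds on $N$ and $r$ cannot be relaxed in general.

For cyclic $G$ we show that the realization scheme is regular, and that it is smooth over $\Z$ except at a single point when $N$ is a prime $p\ge11$. In that case it is an open subscheme of the minimal regular model of $X_1(p)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main theorems}

Let $G$ be a finite abelian group, let $3\le r\le|G|-3$, and let $s\in G$. The \emph{elliptic matroid} $\cT(G,r,s)$ is the rank-$r$ matroid on $G$ whose non-bases are the $r$-subsets with sum $s$. Two such subsets never differ in just one element, so this is a sparse paving matroid. The construction goes back to Graham and Sloane \cite{GS}.

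Suppose that $G$ is a subgroup of an elliptic curve, and embed the curve in $\PP^{r-1}$ by the divisor $(r-1)[O]+[s]$. By Abel's theorem, the points of $G$ realize $\cT(G,r,s)$. The same construction works on singular curves and in families. A \emph{Weierstrass curve} over a scheme $T$ is a proper, flat, finitely presented family $C\to T$ of geometrically integral curves of arithmetic genus one, with a section $O$ of its smooth locus $C^\sm$. Nodes and cusps are both allowed. Let $\cY_G$ classify Weierstrass curves with a homomorphism $\phi:G\to C^\sm(T)$ that is injective on every geometric fiber. Writing $\cR_M$ for the realization scheme over $\Z$ of a matroid $M$, we obtain a \emph{modular morphism}
\[
 \beta:\cY_G\longrightarrow\cR_{\cT(G,r,s)}.
\]

Every finite subgroup of an elliptic curve has the form $G=\Z/N\times\Z/m$ with $m\mid N$. For these groups, $\cY_G$ becomes a familiar curve over $\Z[1/N]$. If $m=1$, it is the open part $X_1(N)^\circ$ of $X_1(N)$ over which the universal generalized elliptic curve is irreducible. If $m\ge2$, it is $Y_1(m,N)$, which is the full-level curve $Y(N)$ when $m=N$.

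Earlier work concerns the rank-$3$ matroid $\cT_N=\cT(\Z/N,3,0)$. For $N\ge10$, Borisov and Roulleau \cite{BR} proved that $\beta$ is an isomorphism over $\mathbb C$, and Baker \cite[Theorem~1.2]{Baker} proved it over $\Z[1/N]$. Both papers discuss $7\le N\le9$ by direct computation. Baker leaves the primes dividing $N$ open, after explaining why Drinfeld level structures do not directly give a morphism to the realization scheme \cite[Remark~13.1]{Baker}. Extensions to higher rank and to $X(N)$ are proposed in the introduction of \cite{BR}; we know of no proof of either. Our main result treats these questions together.

\begin{theorem}[Integral correspondence in every rank]\label{thm:main}
Let $G=\Z/N\times\Z/m$, where $m\mid N$ and $N\ge7$. For every $r$ with $3\le r\le|G|-3$ and every $s\in G$, the modular morphism
\[
 \beta:\cY_G\longrightarrow\cR_{\cT(G,r,s)}
\]
is an isomorphism of schemes over $\Z$.
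\end{theorem}

In particular, the realization scheme does not depend on $r$ or $s$.

The theorem fails for $N=6$, since $\cT_6$ has only one realization over $\mathbb C$ up to rescaling \cite[\S3]{BR}. It also fails for $r=2$, and dually for $r=|G|-2$, as soon as $|G|\ge9$. The rank-$2$ matroid then has at least five parallel classes, so its complex realization space has dimension at least two. Thus both ranges are optimal for cyclic groups. We do not treat groups that need three generators, or the finitely many noncyclic groups $\Z/N\times\Z/m$ with $N\le6$. Some of the latter are true exceptions: $\cT((\Z/3)^2,3,0)$ is the Hesse configuration, which is rigid.

Our second result identifies the integral model of $X_1(N)$ that these matroids define.

\begin{theorem}[Geometry of the integral model]\label{thm:model}
Let $N\ge7$ and $\cY=\cY_{\Z/N}$.
\begin{enumerate}[label=\textup{(\roman*)}]
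\item The scheme $\cY$ is regular and flat over $\Z$, and its fibers are nonempty curves.
\item If $N$ is composite or $N=7$, then $\cY$ is smooth over $\Z$.
\item If $N=p\ge11$ is prime, then $\cY$ is smooth over $\Z$ except at one point, given by the cuspidal cubic over $\F_p$. The fiber at $p$ has multiplicity $\lceil(p-1)/6\rceil$ there. Moreover, $\cY$ is an open subscheme of the minimal regular model of $X_1(p)$ over $\Z$.
\end{enumerate}
\end{theorem}

Part (iii) should be compared with the work of Conrad, Edixhoven and Stein \cite{CES}, who found by resolving singularities that $X_1(p)$ has a regular proper model with integral fiber at $p$.

\subsection{Overview of the proofs}

We follow \cite{Baker} in testing $\beta$ on Artinian local rings, and in finding the curve from a small seed before propagating it. The seeds and the propagation are different. In the cyclic case a seed is a minor with seven or eight elements. Two of its cross-ratios are coordinates on the parameter space of the Tate normal form, so the curve can be written down over any base.

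We then rebuild the matroid one element at a time. An element added by an extension is the intersection of hyperplanes spanned by known points, and Abel's theorem puts that intersection on the curve. Gale duality turns coextensions into extensions, which lets us raise the rank. During this process the labels lie in a group such as $\Z$ or $\Z^2$ that surjects onto $G$. Non-bases that wrap around $G$ supply the torsion relations. The existence of enough hyperplanes is a statement about partitions in rectangles. No step divides by an integer, and no computer calculation is needed.

\subsection{Structure of the paper}

Part~\ref{part:cyclic} constructs $\beta$, develops the propagation method, and proves Theorem~\ref{thm:main} for $m=1$. Part~\ref{part:noncyclic} proves it for $m\ge2$. Part~\ref{part:arith} proves Theorem~\ref{thm:model} and restates Mazur's torsion theorem in terms of matroids.

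Throughout, $G=\Z/N\times\Z/m$ with $m\mid N$ and $N\ge7$, and $g=(1,0)\in G$. The letter $A$ denotes an arbitrary Artinian local ring, with residue field $\kappa$. We write $\Sigma B$ for the sum of a finite subset $B$ of an abelian group.

\part{The cyclic correspondence}\label{part:cyclic}

\section{Realization schemes and the modular morphism}

\subsection{Realizations}

Let $M$ be a rank-$k$ matroid on $S$. A \emph{realization} over $A$ is a $k\times S$ matrix whose maximal minors are units on the bases of $M$ and zero on the non-bases. Two realizations are \emph{rescaling equivalent} if they differ by $\mathrm{GL}_k(A)$ and by multiplying columns by units. We view the columns as sections of $\PP^{k-1}_A$.

As in \cite[\S11]{Baker}, $\cR_M$ is the spectrum of the multidegree-zero part of the Pl\"ucker ring of $M$. It is of finite type over $\Z$. The multidegrees that occur form a direct summand of $\Z\oplus\Z^S$, and the Pl\"ucker ring is the Laurent extension of its multidegree-zero part by this lattice \cite[Appendix~A]{Baker}. Hence $\cR_M(A)$ is the set of rescaling classes of realizations over $A$.

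A morphism between schemes of finite type over $\Z$ is an isomorphism if it is bijective on $A$-points for all $A$ \cite[Proposition~14.1]{Baker}. This is the criterion we shall verify.

\subsection{Weierstrass curves}

Let $C$ be a Weierstrass curve over $A$. We use the following standard facts; see \cite[II.2.7]{DR}. A line bundle $L$ of degree $k\ge1$ has $H^1(L)=0$, and $H^0(L)$ is free of rank $k$ and commutes with base change. If $k\ge3$, then $L$ is very ample. The map $x\mapsto\cO([x]-[O])$ identifies $C^\sm$ with $\Pic^0_{C/A}$ and defines the group law. Translations extend to automorphisms of $C$, each being a product of the involutions of two pencils of degree two.

\begin{lemma}[Hyperplane sections]\label{lem:abel}
Embed $C$ by a line bundle $L$ of degree $k\ge3$, and let $x_1,\dots,x_{k-1}\in C^\sm(A)$ be pairwise disjoint. They span a hyperplane, which contains the unique $y\in C^\sm(A)$ with $L\cong\cO(\sum[x_i]+[y])$. If $x_k\in C^\sm(A)$ is disjoint from the $x_i$, then $\det(x_1,\dots,x_k)$ is zero if and only if $x_k=y$, and is a unit if and only if $x_k$ is disjoint from $y$.
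\end{lemma}

\begin{proof}
The bundle $L(-\sum[x_i])$ has degree one. Thus evaluation of $H^0(L)$ at $x_1,\dots,x_{k-1}$ is surjective, and its kernel is generated by a section with divisor $\sum[x_i]+[y]$. Up to a unit, the determinant is the value of that section at $x_k$.
\end{proof}

The next lemma is Goppa's form of Gale duality; compare \cite{EP}.

\begin{lemma}[Gale duality]\label{lem:gale}
Let $(x_a)_{a\in S}$ be pairwise disjoint smooth sections, put $\Delta=\sum[x_a]$, and let $L$ have degree $0<k<|S|$. Put $L'=\cO(\Delta)\otimes L^{-1}$. For suitable trivializations at the $x_a$, evaluation identifies $H^0(L)$ and $H^0(L')$ with orthogonal complements in $A^S$.
\end{lemma}

\begin{proof}
The boundary map $\bigoplus_a\cO(\Delta)|_{x_a}\to H^1(\cO_C)\cong A$ is an isomorphism on each summand, because $H^1(\cO([x_a]))=0$. It therefore gives perfect pairings between $L|_{x_a}$ and $L'|_{x_a}$ whose sum vanishes on $H^0(L)\times H^0(L')$. Both evaluation maps are injective over $\kappa$ for degree reasons. Their images are thus direct summands of complementary ranks.
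\end{proof}

\subsection{The scheme \texorpdfstring{$\cY_G$}{Y(G)}}

Suppose that $P$ is a smooth section of a Weierstrass curve and that $P,2P,3P$ are disjoint from $O$. Then $(C,O,P)$ has a unique \emph{Tate normal form}
\begin{equation}\label{eq:tate}
 y^2+(1-c)xy-by=x^3-bx^2,\qquad P=(0,0),
\end{equation}
with $b$ a unit. Indeed, move $P$ to the origin of a Weierstrass equation. The condition on $2P$ makes $a_3$ a unit, so we can arrange $a_4=0$. The condition on $3P$ then makes $a_2$ a unit, so we can scale to $a_2=a_3$. (See \cite{Jin} for the resulting description of $Y_1(N)$ over $\Z[1/N]$.)

Take $P=\phi(g)$ and record the point $\phi(0,1)$. This represents $\cY_G$ by a locally closed subscheme of the smooth locus of \eqref{eq:tate} over $\Z[b^{\pm1},c]$, so $\cY_G$ is of finite type over $\Z$. Embed its universal curve by $(r-1)[O]+[\phi(s)]$. Lemma~\ref{lem:abel}, applied at all Artinian points, shows that the minors of the configuration $(\phi(a))_{a\in G}$ vanish on the non-bases of $\cT(G,r,s)$ and are invertible on its bases. This defines $\beta$.

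\section{Patterns and propagation}

\subsection{Modular patterns}

A \emph{triple} $(S,k,t)$ in an abelian group $\Gamma$ consists of a finite subset $S$, an integer $k$, and an element $t\in\Gamma$. Its \emph{blocks} are the $k$-subsets of $S$ with sum $t$. Its \emph{dual} is $(S,|S|-k,\Sigma S-t)$, whose blocks are the complements.

\begin{definition}
A \emph{pattern} is a triple with $3\le k\le|S|-3$, together with a homomorphism $\pi:\Gamma\to G$ that is injective on $S$. Its matroid has as non-bases the $k$-subsets $B\subset S$ with $\pi(\Sigma B)=\pi(t)$.

A \emph{model} of a realization of this matroid over $A$ is a Weierstrass curve $C/A$ with a homomorphism $\phi:\Gamma\to C^\sm(A)$ such that the sections $\phi(a)$, $a\in S$, are pairwise disjoint and give the realization, up to rescaling, under the embedding by
\[
 L=\cO\bigl((k-1)[O]+[\phi(t)]\bigr).
\]
The pattern is \emph{modular} if every realization over every $A$ has exactly one model up to isomorphism.
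\end{definition}

Theorem~\ref{thm:main} says that the pattern $(G,r,s)$, with $\pi$ the identity, is modular.

\begin{lemma}[Symmetries]\label{lem:sym}
Modularity is preserved by duality and by the translations $(S,k,t)\mapsto(S+u,k,t+ku)$.
\end{lemma}

\begin{proof}
Orthogonal complementation matches the rescaling classes of dual matroids, and by Lemma~\ref{lem:gale} corresponding classes have the same models. Models of a translate correspond to models of the original pattern by moving the origin to $\phi(u)$ and replacing $\phi$ by $a\mapsto\phi(a+u)$.
\end{proof}

\begin{lemma}[Closing]\label{lem:close}
Suppose that $(S,k,t)$ is modular and that $B$ is a non-basis of its matroid. Then the image of the pattern in $\Gamma/\langle\Sigma B-t\rangle$ is modular.
\end{lemma}

\begin{proof}
The minor indexed by $B$ is zero, so every model has $\phi(\Sigma B)=\phi(t)$ by Lemma~\ref{lem:abel}.
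\end{proof}

\subsection{Adding one element}

\begin{definition}
A triple $(S,d,t)$ is \emph{spanning} if it has blocks $D_1,\dots,D_d$ such that $D_1\cap\dots\cap D_{j-1}\not\subset D_j$ for $2\le j\le d$. A triple is \emph{cospanning} if its dual is spanning. Equivalently, it has $|S|-d$ blocks, none contained in the union of the preceding ones.
\end{definition}

The following rules are immediate. Here $y\in S$.
\begin{itemize}[leftmargin=3.2em]
\item[(S1)] If $(S\setminus y,d,t)$ is spanning, so is $(S,d,t)$.
\item[(S2)] If $(S\setminus y,d-1,t-y)$ is spanning and $(S,d,t)$ has a block avoiding $y$, then $(S,d,t)$ is spanning.
\item[(C1)] If $(S\setminus y,d-1,t-y)$ is cospanning, so is $(S,d,t)$.
\item[(C2)] If $(S\setminus y,d,t)$ is cospanning and $(S,d,t)$ has a block containing $y$, then $(S,d,t)$ is cospanning.
\end{itemize}

\begin{lemma}[Propagation]\label{lem:prop}
Let $(S,k,t)$ be modular, and let $e\in\Gamma$ satisfy $\pi(e)\notin\pi(S)$.
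\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(S,k-1,t-e)$ is spanning, then the \emph{extension} $(S\cup e,k,t)$ is modular.
\item If $(S,k+1,t+e)$ is cospanning, then the \emph{coextension} $(S\cup e,k+1,t+e)$ is modular.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) is dual to (i). For (i), let $(v_a)$ be a realization of the extension. Its restriction to $S$ has a unique model $(C,\phi)$, and we identify $v_a$ with $\phi(a)$ for $a\in S$. It suffices to prove that $v_e=\phi(e)$. Disjointness then follows because the matroid is simple.

Let $D_1,\dots,D_{k-1}$ be blocks as in the definition of spanning, and let $h_j=0$ be the hyperplane spanned by $D_j$. It contains $v_e$ because $D_j\cup e$ is a non-basis, and it contains $\phi(e)$ by Lemma~\ref{lem:abel}. For $a\in S\setminus D_j$, the set $D_j\cup a$ is a basis, so $h_j(v_a)$ is a unit. Taking $a\in D_1\cap\dots\cap D_{j-1}$ shows that $h_j$ is independent of $h_1,\dots,h_{j-1}$ over $\kappa$. Hence the $k-1$ hyperplanes meet in a single section of $\PP^{k-1}_A$.
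\end{proof}

In rank three, the hypothesis of (i) just asks for two pairs in $S$ with sum $t-e$.

\subsection{Partitions in rectangles}

Let $k,l,k_i,l_i$ be positive integers. The triple of \emph{type} $(k,l;\alpha)$ in $\Z$ is
\[
 \Bigl(\{0,\dots,k+l-1\},\ k,\ \alpha+\tbinom k2\Bigr).
\]
Its blocks correspond to the partitions of $\alpha$ with at most $k$ parts, each at most $l$. We put $\Omega=kl$.

The triple of type $(k_0,l_0;k_1,l_1;\alpha)$ in $\Z^2$ is
\[
 \Bigl(\bigcup_{i=0,1}\{0,\dots,k_i+l_i-1\}\times\{i\},\ \ k_0+k_1,\ \ \bigl(\alpha+\tbinom{k_0}2+\tbinom{k_1}2,\,k_1\bigr)\Bigr).
\]
Its blocks correspond to pairs of partitions of total size $\alpha$ in rectangles $k_0\times l_0$ and $k_1\times l_1$. We put $\Omega=k_0l_0+k_1l_1$.

When types are used as patterns, their intervals have at most $N$ elements, and two-rectangle types require $m\ge2$. We call a type modular if it is so for every $\pi$ that sends $1$, respectively $(1,0)$, to a generator of $\langle g\rangle$ and, in the second case, sends $(0,1)$ into $\Z/N\times\{1\}$.

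\emph{Reflecting} the intervals replaces $\alpha$ by $\Omega-\alpha$. Duality followed by reflection \emph{transposes} all the rectangles and keeps $\alpha$. Both operations preserve modularity, and reflection preserves spanning.

\begin{lemma}\label{lem:box}
Consider the type $(d,l;\alpha)$ with $l\ge3$, or the type $(d_0,l_0;d_1,l_1;\alpha)$ with $l_0,l_1\ge2$. Put $\mu=d$ in the first case and $\mu=\max(d_0,d_1)$ in the second. If $\mu\le\alpha\le\Omega-\mu$, then the triple is spanning.
\end{lemma}

\begin{proof}
We use induction on the block size $d$. For $d\le2$ we only need $d$ distinct blocks, and the inequalities provide them. Let $d\ge3$, and reflect so that $\alpha\le\Omega/2$. Choose a rectangle $d_i\times l_i$ with $d_i\ge2$, and let $y$ be the first element of its interval. Some block avoids $y$, since $d_i\le\alpha\le\Omega$.

The triple $(S\setminus y,d-1,t-y)$ is a translate, up to a shear of $\Z^2$, of the type with $d_i$ lowered by one and the same $\alpha$. Let $\mu'$ and $\Omega'=\Omega-l_i$ be its parameters. Then $\mu'\le\alpha$ and $\Omega'-\alpha\ge\lceil\Omega/2\rceil-l_i$. For one rectangle, this is at least $\lceil3(d-2)/2\rceil\ge d-1=\mu'$. For two, it is at least $d-2\ge\mu'$. The induction hypothesis and (S2) finish the proof.
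\end{proof}

\begin{corollary}[Column and row moves]\label{cor:moves}
Consider a type with a chosen rectangle $k_i\times l_i$, and let $k_j\times l_j$ be the other rectangle, if there is one. Suppose that $k_i\ge2$, that the $l$'s are as in Lemma~\ref{lem:box}, and that
\[
 l_i+\mu\le\alpha\le\Omega-\mu,\qquad \mu=\max(k_i-1,k_j),
\]
where $k_j$ is omitted for a single rectangle. If lowering $l_i$ by one, with $\alpha$ unchanged, gives a modular type, then the given type is modular. The same statement holds with the letters $k$ and $l$ interchanged.
\end{corollary}

\begin{proof}
Let $e$ be the last element of the chosen interval. The triple $(S\setminus e,k-1,t-e)$ has $k_i$ lowered by one, and both $\alpha$ and $\Omega$ lowered by $l_i$. Apply Lemmas~\ref{lem:box} and~\ref{lem:prop}(i). The last assertion follows by transposition.
\end{proof}

We call the first statement a \emph{column move} and its transpose a \emph{row move}.

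\section{Four seeds on the Tate curve}

On the curve \eqref{eq:tate}, the chord and tangent construction gives
\[
 -2P=(b,0),\quad 2P=(b,bc),\quad -3P=(c,c^2),\quad 3P=(c,b-c).
\]
Thus $P$ has order at least $7$ on the closed fiber if and only if $c$, $b-c$ and $b-c-c^2$ are units. (Infinite order is allowed.) Introduce the classical parameters, used for example in \cite{Suth},
\[
 \rho=\frac bc,\qquad \sigma=\frac{c^2}{b-c};\qquad\text{conversely}\qquad c=\sigma(\rho-1),\quad b=\rho\sigma(\rho-1).
\]
The triples $(C,O,P)$ over $A$ with $P$ of order at least $7$ on the closed fiber then correspond bijectively to the pairs $(\rho,\sigma)$ for which $\rho,\rho-1,\sigma,\sigma-1$ are units.

We say that four disjoint sections of $\PP^1_A$ have cross-ratio $\lambda$ if they are projectively equivalent to $(\infty,0,\lambda,1)$.

\begin{lemma}\label{lem:cross}
Let $u\in\Z$. In the pencil $|[O]+[uP]|$, say that the divisor $[aP]+[(u-a)P]$ has \emph{height} $|2a-u|$. If $u$ is even, the divisors of heights $0,2,4,6$ have cross-ratio $\rho$. If $u$ is odd, those of heights $1,3,5,7$ have cross-ratio $\sigma$.
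\end{lemma}

\begin{proof}
Translation by $P$ raises $u$ by two and preserves heights. For $u=0$ the four divisors are the fibers of $x$ over $\infty,0,b,c$. For $u=-1$ they are cut out by the lines through $P$ of slopes $\infty,0,c,(b-c)/c$.
\end{proof}

\begin{proposition}[Cyclic seeds]\label{prop:seeds}
The types $(3,4;4)$, $(3,4;5)$, $(3,5;6)$ and $(4,4;6)$ are modular.
\end{proposition}

\begin{proof}
In the following table, an entry $I:a_1a_2a_3a_4$ denotes the cross-ratio of the four hyperplanes spanned by the sets $I\cup a_i$. For $u=t-\Sigma I$, the numbers $|2a_i-u|$ are $0,2,4,6$ in the column headed $\rho$, and $1,3,5,7$ in the column headed $\sigma$. In the last column, a string of labels denotes the hyperplane they span.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|l}
\text{type}&t&\rho&\sigma&\text{construction}\\ \hline
(3,4;4)&7&1:3250&2:3106&4=03\cap12,\ \ 5=02\cap\underline{15},\ \ 6=01\cap\underline{26}\\
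(3,4;5)&8&2:3410&1:3260&5=03\cap12,\ \ 4=13\cap\underline{24},\ \ 6=02\cap\underline{16}\\
(3,5;6)&9&1:4327&2:3510&6=03\cap12,\ \ 5=13\cap\underline{25},\\
 &&&&4=23\cap05,\ \ 7=02\cap\underline{17}\\
(4,4;6)&12&13:4527&03:4621&6=024\cap123\cap\underline{036},\ \ 5=034\cap124\cap016,\\
 &&&&7=014\cap023\cap\underline{137}
\end{array}
\]
Call a $k$-subset \emph{required} if it lies in $\{0,\dots,k\}$ or has the form $I\cup\{a_i,a_j\}$ for one of the two entries. The sum of a required subset differs from $t$ by a nonzero integer of absolute value at most $6$. No required subset contains both $0$ and $7$.

Let $(v_a)$ be a realization over $A$. Since $N\ge7$, the required subsets are bases. Hence $v_0,\dots,v_k$ is a projective frame, and the two cross-ratios $\rho,\sigma$ are defined, with $\rho,\rho-1,\sigma,\sigma-1$ units. Let $(C,O,P)$ have these parameters, and let $w_a$ be the image of $aP$ under the embedding by $(k-1)[O]+[tP]$. Two of the $w_a$ are disjoint whenever their labels differ by at most $6$. By Lemma~\ref{lem:abel}, the required subsets are bases for $(w_a)$ as well. The hyperplanes through $I$ cut out the pencil $|[O]+[uP]|$, so Lemma~\ref{lem:cross} shows that $(w_a)$ has the same two cross-ratios.

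Apply a projective transformation so that $v_a=w_a$ for $a\le k$, and read the last column from left to right. A hyperplane that is not underlined is spanned by points already matched, and these form a block with the new point. It therefore contains the new point in both configurations. An underlined hyperplane is determined by one of the cross-ratios and points already matched, so it too is the same for both.

The hyperplanes in each intersection are independent over $\kappa$. In rank three, one line is spanned by two frame points and the other contains a third. In rank four, two distinct planes share a frame point that the remaining plane misses. Thus $v_a=w_a$ for all $a$, and $a\mapsto aP$ is a model.

In any model, $P=\phi(1)$ has order at least $7$ on the closed fiber. Its parameters are the two cross-ratios, by Lemma~\ref{lem:cross}, so the model is unique.
\end{proof}

\section{Completion of the cyclic correspondence}

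Call the type $(k,l;\alpha)$ \emph{balanced} if $k,l\ge3$, $8\le k+l\le N$, and
\[
 k+l-1\le\alpha\le kl-(k+l-1).
\]

\begin{proposition}\label{prop:balanced}
Every balanced type is modular.
\end{proposition}

\begin{proof}
We use induction on $k+l$. By transposition and reflection, assume $k\le l$ and $\alpha\le kl/2$. The inequalities for a column move are $k+l-1\le\alpha\le kl-k+1$, and they hold. So it suffices to show that $(k,l-1;\alpha)$ is modular.

If $(k-2)(l-4)\ge3$, then $2\bigl(k(l-1)-\alpha\bigr)\ge kl-2k\ge2k+2l-5$. Hence $k(l-1)-\alpha\ge k+l-2$, and $(k,l-1;\alpha)$ is balanced.

The remaining rectangles are $3\times5$, $3\times6$, $4\times4$ and $4\times5$. For these, $(k,l-1;\alpha)$ is one of the balanced types $(3,5;8)$, $(4,4;8)$, $(4,4;9)$, or one of
\[
 (3,4;7),\quad(3,5;9),\quad(4,3;7),\quad(4,3;8),\quad(4,4;10).
\]
Up to reflection and transposition, these five are the seeds $(3,4;5)$, $(3,5;6)$, $(3,4;5)$, $(3,4;4)$ and $(4,4;6)$.
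\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $m=1$]
By duality, assume $k:=r\le l:=N-r$. By translation, only the class of $s$ modulo $\gcd(k,l)$ matters. We claim that every class is represented by $\alpha+\binom k2$ for some modular type $(k,l;\alpha)$.

For $(k,l)=(3,4)$, take $\alpha=5$. For $(k,l)=(4,4)$, use $\alpha=6,7,8,9$. Otherwise the balanced types give $(k-2)(l-2)-1$ consecutive values of $\alpha$. This number is $l-3\ge\gcd(3,l)$ if $k=3$, and is at least $3k-7\ge k$ if $k\ge4$. The claim follows.

For each of these types, $\max(\alpha,kl-\alpha)\ge N$. This is clear for $(3,4;5)$, and otherwise follows from $kl\ge2N-1$. Hence the rectangle contains a partition of size $\alpha+N$ or $\alpha-N$. The corresponding subset is a non-basis with sum $t\pm N$, and Lemma~\ref{lem:close} shows that $(\Z/N,k,t)$ is modular.
\end{proof}

\part{The noncyclic correspondence}\label{part:noncyclic}

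In this part $m\ge2$. Put $\widetilde G=\Z/N\times\Z$, with its natural map to $G$. In either group, the \emph{rows} are the sets $H_j=\Z/N\times\{j\}$, and a \emph{domino} is a pair $\{y,y+g\}$. We often use that the sums of the $d$-subsets of $\Z/N$ cover $\Z/N$ when $0<d<N$.

\section{Two seeds through nine points}

\begin{lemma}\label{lem:nine}
Consider a rank-$3$ pattern with nine elements. Suppose that every element lies in a block, that $S$ is not a union of three non-bases, and that no pair and no non-basis meets every block. Then every realization over $A$ lies on a unique plane cubic $C$. This cubic is flat over $A$, its closed fiber is geometrically integral, and the nine sections lie in $C^\sm$.
\end{lemma}

\begin{proof}
Work first over $\overline\kappa$. A line contains at most three of the points, so the nine do not lie on three lines. Nor do they lie on a line and an irreducible conic: some block misses the line, and would give three collinear points of the conic. Thus every cubic through the nine points is integral.

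If there were a pencil of such cubics, some member would contain a fourth point on the line of a block, and hence the whole line. So the points impose independent conditions on cubics. By Nakayama's lemma, the cubic forms over $A$ through the nine sections are the multiples of one form with nonzero reduction. Its zero scheme is flat. Finally, a singular point of an integral cubic is not collinear with two other points of it.
\end{proof}

Suppose in addition that $S$ contains $0$ and generates $\Gamma$. Let $x_a$ be the section labelled $a$. Take $x_0$ as origin, and define $\lambda\in C^\sm(A)$ by $\cO_C(1)\cong\cO(2[O]+[\lambda])$. By Lemma~\ref{lem:abel}, the sections in each block have sum $\lambda$. If these relations imply that $a\mapsto x_a$, $t\mapsto\lambda$ extends to a homomorphism on $\Gamma$, then we have a model. It is unique because the cubic is unique.

\begin{proposition}[The two-row seed]\label{prop:tworowseed}
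The type $(2,3;1,3;4)$ is modular.
\end{proposition}

\begin{proof}
Write $a_i=(i,0)$ for $0\le i\le4$ and $b_j=(j,1)$ for $0\le j\le3$. Here $t=(5,1)$, and the blocks are
\[
 a_0a_2b_3,\quad a_0a_3b_2,\quad a_1a_2b_2,\quad a_0a_4b_1,\quad a_1a_3b_1,\quad a_1a_4b_0,\quad a_2a_3b_0.
\]
Since $N\ge7$, any other non-basis consists of three $b$'s. Every non-basis thus has an even number of $a$'s, so three of them cannot partition $S$. Each block is disjoint from another block, and three $b$'s miss a block through the fourth. A pair meets at most six blocks. Hence Lemma~\ref{lem:nine} applies.

Write $x_i$ for the section labelled $a_i$, with $x_0=0$. The blocks through $b_2,b_1,b_0$ give
\[
 x_3=x_1+x_2,\qquad x_4=x_1+x_3,\qquad x_1+x_4=x_2+x_3.
\]
These force $x_i=ix_1$. The section labelled $b_j$ is then $\lambda-(5-j)x_1$, which gives the required homomorphism.
\end{proof}

The second seed is needed for only one family of matroids, which we treat at once.

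\begin{proposition}[The three-row case]\label{prop:threerow}
If $m\ge3$, then $(G,3,0)$ is modular.
\end{proposition}

\begin{proof}
Choose $q\in H_1\subset G$ with $3q\ne0$. In $\Gamma=\Z^3$, put $a_i=(i,0,0)$, $y_i=(i,1,0)$, $z_i=(i,0,1)$ and $t=(0,1,1)$. Define $\pi(i,j,h)=ig+(j-h)q$, and let
\[
 S=\{a_{-1},a_0,a_2\}\cup\{y_i,z_i:|i|\le1\}.
\]
The blocks are
\[
 a_0y_0z_0,\quad a_0y_1z_{-1},\quad a_0y_{-1}z_1,\quad a_{-1}y_0z_1,\quad a_{-1}y_1z_0,\quad a_2y_{-1}z_{-1}.
\]
There are no other non-bases, because $m\ge3$, $N\ge7$ and $3q\ne0$. Each block is disjoint from another, a pair meets at most five blocks, and $\pi(\Sigma S)=g\ne3\pi(t)$. So Lemma~\ref{lem:nine} applies.

Use the labels as names for the sections. The first three blocks give $z_{-i}=\lambda-y_i$. The next two give $y_1-y_0=y_0-y_{-1}=:P$ and $a_{-1}=-P$. The last gives $a_2=2P$. Thus $(S,3,t)$ is modular.

Extend by $a_1$, using the pairs $y_0z_{-1}$ and $y_{-1}z_0$. Then close with the non-basis $a_{-1}a_0a_1$. We now have a modular pattern in $\Z^2$ with $t=0$, containing $[-1,1]^2$ and $(2,0)$.

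Each of the following extensions uses two pairs with the required sum. Add $(-2,\pm1)$ using $\{(1,0),(1,\mp1)\}$ and $\{(2,0),(0,\mp1)\}$. Add $(-2,0)$ using $\{(1,1),(1,-1)\}$ and $\{(0,0),(2,0)\}$. Add $(2,\pm1)$ symmetrically. Once $[-j,j]\times[-1,1]$ is present, with $j\ge2$, a point in column $\pm(j+1)$ can be added using the other two rows and columns $\mp j,\mp1$, in either order.

Continue until the columns are the $N$ consecutive integers ending at $\lfloor N/2\rfloor$. Some three points have sum $(N,0)$. Closing and shearing, we find that $(H_{-1}\cup H_0\cup H_1,3,0)$ is modular in $\widetilde G$. Now add $H_{\pm(j+1)}$ using pairs from $H_{\mp j}$ and $H_{\mp1}$, until the rows are the $m$ consecutive ones ending at $H_{\lfloor m/2\rfloor}$. Close with three points whose sum is $(0,m)$.
\end{proof}

\section{Propagation along two rows}

\subsection{Sets containing a full row}

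In the next two lemmas, $S$ is a finite subset of $G$ or $\widetilde G$ that contains a row $H$.

\begin{lemma}\label{lem:R1}
Let $D\subset S$ satisfy $1\le|D\cap H|\le N-3$, and suppose that every row meeting $D$ also meets $S\setminus D$. Then $(S,|D|,t)$ is spanning for every $t$ in the row of $\Sigma D$.
\end{lemma}

\begin{proof}
Suppose first that $D\subset H$, and put $d=|D|$. Lemma~\ref{lem:box} shows that $(d,N-d;\alpha)$ is spanning for at least $d+1$ consecutive values of $\alpha$. Translating the interval changes the sum by multiples of $d$, so every $t$ is covered.

In general, choose $y\in D\setminus H$ and apply induction to $D\setminus y\subset S\setminus y$. To find a block avoiding $y$, replace $y$ by an element of $S\setminus D$ in its row, and choose $D\cap H$ anew to correct the sum. Now use (S2).
\end{proof}

\begin{lemma}\label{lem:R2}
Let $Z\subset S$ meet every row that meets $S$. Suppose that one of the following holds:
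\begin{enumerate}[label=\textup{(\roman*)}]
\item $3\le|Z\cap H|\le N-1$;
\item $|Z\cap H|=2$, and $S\setminus H$ contains two disjoint dominoes, each with exactly one element in $Z$.
\end{enumerate}
Then $(S,|Z|,t)$ is cospanning for every $t$ in the row of $\Sigma Z$.
\end{lemma}

\begin{proof}
Case (i) is Lemma~\ref{lem:R1} for $D=S\setminus Z$. In case (ii), let the dominoes be $\{y,y+g\}$ and $\{w,w+g\}$, and keep the other elements of $Z\setminus H$ fixed. The choices $\{y+g,w\}$ and $\{y,w+g\}$ are completed to blocks by any pair in $H$ with a certain sum $u$. The choice $\{y,w\}$ is completed by any pair in $H$ with sum $u+g$.

Start with the two blocks given by one pair of sum $u$. Their union has $|Z|+2$ elements and is cospanning. The graph on $H$ whose edges are the pairs with sum $u$ or $u+g$ is connected, so (C2) adds the elements of $H$ one at a time. Any remaining element of $S$ can be exchanged for an element of a known block in its row, with the sum corrected inside $H$. So (C2) adds these as well.
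\end{proof}

\subsection{Filling two rows}

\begin{lemma}\label{lem:types}
The following types are modular, provided that their intervals have at most $N$ elements:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(2,l;1,3;\alpha)$ for $l\ge3$ and $l+1\le\alpha\le l+2$;
\item $(3,l;2,3;\alpha)$ for $l\ge4$ and $l+2\le\alpha\le l+4$;
\item $(4,l;2,4;\alpha)$ for $l\ge4$ and $2l+2\le\alpha\le2l+6$;
\item $(3,l;1,3;l+2)$ for $l\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two values of $\alpha$ in (a) are reflections of each other. The case $l=3$ is Proposition~\ref{prop:tworowseed}. For larger $l$, apply a column move to $(2,l-1;1,3;l+1)$, with $\mu=1$.

A row move with $\mu=l$ now gives $(2,l;2,3;l+2)$, and reflection gives $(2,l;2,3;l+4)$. For $l\ge4$, a column move with $\mu=2$ takes $(2,l-1;2,3;l+3)$ to $(2,l;2,3;l+3)$. From these three types, a row move with $\mu=l-1$ gives (b).

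Reflecting (b) gives $(3,l;2,3;\alpha)$ for $2l+2\le\alpha\le2l+4$. A row move with $\mu=l-1$ gives $(4,l;2,3;\alpha)$, and a column move with $\mu=4$ gives $(4,l;2,4;\alpha)$. Reflection supplies the rest of (c).

For (d), we extend $(l,2;3,1;l+2)$, the transpose of a type in (a), by the next element of its first interval. Lemma~\ref{lem:prop}(i) requires $(l-1,3;3,1;l-1)$ to be spanning. By Lemma~\ref{lem:box}, $(l-1,3;l-1)$ is spanning. Rules (S1) and (S2) then show that $(l-1,3;j,1;l-1)$ is spanning for $j=1,2,3$ in turn. Indeed, since $j\le l-1$, some block has the full column of size $j$ as its second partition, and so avoids the first element of the second interval.
\end{proof}

\begin{proposition}\label{prop:tworows}
Suppose that $k_0\in\{2,3\}$ and $1\le k_1\le N-3$, or that $N\ge8$ and $(k_0,k_1)=(4,N-4)$. Then the pattern $(H_0\cup H_1,k_0+k_1,t)$ in $\widetilde G$ is modular for every $t\in H_{k_1}$.
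\end{proposition}

\begin{proof}
Take $l=N-k_0$ in Lemma~\ref{lem:types}. Use (a) if $k_0=2$, (b) if $k_0=3$ and $k_1\ge2$, (c) if $k_0=4$, and (d) if $(k_0,k_1)=(3,1)$. In each case $\max(\alpha,\Omega-\alpha)\ge N$, so some non-basis has sum $t\pm(N,0)$. Closing gives a modular pattern on $H_0\cup Y$ in $\widetilde G$, where $Y$ is an interval in $H_1$ whose position we may choose.

Translating the first interval changes the sum by multiples of $k_0g$. In (a), (b) and (c) we have at least $k_0$ consecutive values of $\alpha$, so every sum in the appropriate row occurs for every position of $Y$. In (d), moving $Y$ by one step changes the sum by $g$, so every sum occurs for some position of $Y$.

Let $k'$ be the current number of elements of a block in $Y$. First extend by adjacent elements of $H_1$ until $|Y|-k'=N-k_1$. Lemma~\ref{lem:R1} justifies each step, with $D$ having $k_0$ elements in $H_0$ and $k'-1$ in $Y$.

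Then coextend by adjacent elements until $k'=k_1$. Lemma~\ref{lem:R2} justifies each step, with $Z$ having $k_0$ elements in $H_0$ and $k'+1$ in $Y$. The two dominoes can be arranged because $Y$ is an interval with at least two elements in $Z$ and at least two outside it. No coextension is needed in case (d). In the other cases the initial sum was arbitrary, so the final sum is too.
\end{proof}

\section{Completion of the noncyclic correspondence}

By duality we may assume $3\le r\le mN/2$. Let $\bar s\in\Z/m$ be the row of $s$. We may change $s$ by an automorphism of $G$ and, by translation, by an element of $rG$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $m=2$]
Here $N\ge8$ and $r\le N$. Choose $k_0\in\{2,3\}$ so that $k_1=r-k_0$ is congruent to $\bar s$ modulo $2$. If $r=3$, first translate so that $k_0=2$. If $r=N$ and $k_0=2$, use $k_0=4$ instead. Proposition~\ref{prop:tworows} then applies to the lift $t\in H_{k_1}$ of $s$. Some subset with $k_0-2$ elements in $H_0$ and $k_1+2$ in $H_1$ has sum $t+(0,2)$. Lemma~\ref{lem:close} finishes the proof.
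\end{proof}

For $m\ge3$, we first choose the elements to contract.

\begin{lemma}\label{lem:counts}
Let $m\ge3$. After changing $s$ as above, either $(r,s)=(3,0)$, or there are integers $0\le j_1\le N-5$ and $0\le j_i\le N-2$, for $2\le i<m$, such that
\[
 \sum_i j_i=r-3,\qquad 1+\sum_i ij_i\equiv\bar s\pmod m.
\]
\end{lemma}

\begin{proof}
For $r=3$ we need $\bar s=1$. Translation and negation achieve this unless $3\mid m$ and $3\mid\bar s$. In that case, translate $s$ to $0$ or $\pm g$. If $s=\pm g$, apply the automorphism $(i,j)\mapsto(i,j+i)$ and negate if necessary.

For $r=4$, the expression $1+\sum ij_i$ takes every value modulo $m$ except $1$. If $\bar s=1$, negate.

Now let $r\ge5$, and let $U=N-5+(m-2)(N-2)$ be the sum of the upper bounds. Start with the distribution of $r-3$ units that fills the lowest indices first. Moving one unit up by one index at a time, we can reach the distribution that fills the highest indices first. So the values of $\sum ij_i$ form an interval of integers. If $r-3\le U-2$, the starting distribution has $j_1\ge2$ and $j_{m-1}\le N-4$. The interval then has at least $2(m-2)+1\ge m$ elements, as required.

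Finally, $U+1-mN/2=(m-2)(N-4)/2-4$. This is nonnegative unless $(m,N)=(3,9)$, where $U=11$ and only $r=13$ remains. That rank is prime to $m$, so a translation adjusts $\bar s$ to any chosen distribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $m\ge3$]
By Proposition~\ref{prop:threerow}, we may assume that we have integers $j_i$ as in Lemma~\ref{lem:counts}. Choose $J\subset G\setminus(H_0\cup H_1)$ with $j_i$ elements in $H_i$ for $2\le i<m$, so that $H_i\setminus J$ still contains a domino. Put
\[
 S=G\setminus J,\qquad k_1=j_1+1\le N-4,\qquad k=k_1+2,\qquad t=s-\Sigma J.
\]
Then $t$ lies in row $k_1$, and $k+|J|=r$.

\emph{Step 1: the pattern $(S,k,t)$ is modular.} Lift $S$ to the rows of $\widetilde G$ indexed by the first $m$ terms of the sequence $0,1,-1,2,-2,\dots$, and lift $t$ to $H_{k_1}$. The pattern on $H_0\cup H_1$ is modular by Proposition~\ref{prop:tworows}. Extend by the other elements, taking the rows in the order of the sequence. For an element in row $i$, apply Lemma~\ref{lem:R1} to a set $D_i$ of the following form:
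\[
\begin{array}{c|l}
 i=-1&k_1+1\text{ elements of }H_1,\\
 i\ge2&\text{one element of }S\cap H_{1-i},\text{ one of }H_0,\text{ and }k_1-1\text{ of }H_1,\\
 i\le-2&\text{one element of }S\cap H_{-i}\text{ and }k_1\text{ of }H_1.
\end{array}
\]
In each case $|D_i|=k-1$ and $\Sigma D_i$ lies in row $k_1-i$. The full row in the lemma is $H_0$ in the second case and $H_1$ in the others.

Let $i$ be the $(m+1)$-st term of the sequence. Then $D_i$ has one element in the last row used, whose index is $i\pm m$. Adjoin a second element of $S$ from that row, and correct the sum in the full row. This gives a non-basis with sum $t\pm(0,m)$. By Lemma~\ref{lem:close}, $(S,k,t)$ is modular in $G$.

\emph{Step 2: for each $f\in J$, the triple $(S,k+1,t+f)$ is cospanning.} Let $W$ be the part of $S$ in the row of $f$. Apply Lemma~\ref{lem:R2}(ii) to $H_0\cup H_1\cup W$, with $Z$ having two elements in $H_0$, $k_1$ in $H_1$, and one in $W$. One domino lies in $H_1$ and the other in $W$.

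Add the remaining elements $e\in S$ by (C2), in the same order as before. If $e$ lies in row $i$, use a block $D_i\cup\{e,w\}$ with $w\in W\setminus D_i$, correcting the sum in the full row. Such a $w$ exists because $|W|\ge2$ and $|D_i\cap W|\le1$.

\emph{Step 3: coextension.} Let $J'\subset J$ and $f\in J\setminus J'$. By Step 2 and (C1), the triple $(S\cup J',k+|J'|+1,t+\Sigma J'+f)$ is cospanning. Lemma~\ref{lem:prop}(ii) therefore adds the elements of $J$ one at a time, and $(G,r,s)$ is modular.
\end{proof}

\part{Arithmetic consequences}\label{part:arith}

\section{The fibers at primes dividing the level}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Over $\Z[1/N]$ no cuspidal curve occurs, so $\cY$ is the open subscheme $X_1(N)^\circ$ of the smooth curve $X_1(N)$ \cite{DR,KM}. Let $p\mid N$, and let $(C,P)$ be a point of $\cY$ over $\overline\F_p$. Neither $\G_m$ nor a supersingular curve has a point of order $p$. Hence $C$ is ordinary, or $C$ is cuspidal and $N=p$. Ordinary curves have points of every order, so the fiber is nonempty.

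\emph{Ordinary points.} Let $p^a$ exactly divide $N$, and put $W=W(\overline\F_p)$. By Serre--Tate theory \cite[\S\S8.7--8.9]{KM}, the universal deformation of $C$ is defined over $W[[q-1]]$, and its $p^a$-torsion is the disjoint union of the schemes $x^{p^a}=q^i$ for $0\le i<p^a$. The prime-to-$p$ part of $P$ lifts uniquely. Its $p$-part lies on a piece with $p\nmid i$. The completed local ring of $\cY\otimes W$ is therefore
\[
 W[[q-1,x-1]]/(x^{p^a}-q^i)\cong W[[x-1]].
\]
So $\cY$ is smooth of relative dimension one at these points.

\emph{The cuspidal point.} Let $N=p\ge7$. Scaling acts transitively on the nonzero points of $\G_a$, so the cuspidal locus is a single $\F_p$-point. A deformation of it over an Artinian ring has an equation $y^2=x^3+ux+v$ with $u,v$ nilpotent. The function $z=-x/y$ identifies its smooth locus with the affine line, and the equation becomes unique when we require $z(P)=1$.

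Multiplication by $p$ is given by the formal group series $[p](z)=\sum_{j\ge0}c_jz^{j+1}$. Here $c_0=p$, and $c_j\in\Z[u,v]$ is homogeneous of weight $j$, where $u$ and $v$ have weights $4$ and $6$. The completed local ring of $\cY$ is thus
\[
 \Z_p[[u,v]]/(F),\qquad F=\sum_{j\ge0}c_j.
\]
Since $F\equiv p\pmod{(u,v)}$, this ring is regular of dimension two.

Modulo $p$, the $c_j$ vanish for $j<p-1$, and $c_{p-1}$ is the Hasse invariant. The latter is a nonzero squarefree polynomial by Igusa's theorem \cite[\S12.4]{KM}. In particular $p\nmid F$, which proves flatness. Every monomial of $F\bmod p$ has weight at least $p-1$, hence degree at least $(p-1)/6$. Since $u^2$ does not divide the Hasse invariant, $F\bmod p$ contains a monomial $u^iv^j$ with $i\le1$ and $4i+6j=p-1$. Its degree is $\lceil(p-1)/6\rceil$, and this is the multiplicity of the fiber. It equals $1$ for $p=7$ and exceeds $1$ for $p\ge11$.

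\emph{The minimal model.} Let $p\ge11$, so that $X_1(p)$ has positive genus. Compactify the regular integral surface $\cY$ and resolve singularities outside $\cY$. The resulting regular proper model maps to the minimal one, and every contracted curve is a projective line.

The fibers of $\cY$ away from $p$ are irreducible curves of positive genus. The fiber at $p$ is the ordinary part of the Igusa curve, which is irreducible \cite[\S12.6]{KM}, together with one point. It is reduced, and it is singular at that point. Hence no curve of $\cY$ is contracted. The map from $\cY$ to the minimal model is quasi-finite and birational, so it is an open immersion by Zariski's main theorem.
\end{proof}

\section{Complement on rational torsion}

Baker \cite[Corollary~16.2]{Baker} expressed the prime-order case of Mazur's theorem as the non-representability of $\cT_p$ over $\Q$. Theorem~\ref{thm:main} does the same for the whole classification of torsion subgroups.

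\begin{corollary}
Let $G$, $r$ and $s$ be as in Theorem~\ref{thm:main}. Then $\cT(G,r,s)$ is representable over $\Q$ if and only if $G$ is one of
\[
 \Z/7,\quad\Z/8,\quad\Z/9,\quad\Z/10,\quad\Z/12,\quad\Z/8\times\Z/2.
\]
Conversely, this assertion for one choice of $(r,s)$ for each $G$ implies Mazur's restriction on the torsion subgroups of elliptic curves over $\Q$.
\end{corollary}

\begin{proof}
The smooth locus of a singular Weierstrass curve over $\Q$ is $\G_a$ or a one-dimensional torus. The rational points of such a torus embed in the multiplicative group of a field of degree at most two, so its rational torsion points have order at most $6$. By Theorem~\ref{thm:main}, the matroid is therefore representable over $\Q$ exactly when $G$ embeds in $E(\Q)$ for some elliptic curve $E$.

Mazur's theorem \cite{Mazur} says that the possible torsion subgroups are $\Z/N$ for $N\le10$ or $N=12$, and $\Z/N\times\Z/2$ for $N=2,4,6,8$. The displayed groups are those of exponent at least $7$. For the converse, the groups $\Z/N\times\Z/m$ with $N\le6$ that are missing from Mazur's list all have $m\ge3$, and the Weil pairing excludes them.
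\end{proof}

\end{document}
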